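\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\out}{\mathrm{Out}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Al}{\mathfrak{A}}
\numberwithin{equation}{section}

\title{Sharp bounds for the reduction of extensions of algebraic groups with finite quotient}
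\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over an arbitrary field, we show that every extension of a finite group scheme of order $n$ by a connected reductive group $G$ of rank $r$ comes from a finite subgroup of $G$ of order at most $n^r2^{Cr\log^2(r+1)}$. This is optimal up to the absolute constant $C$. The subgroup may instead be taken to be an extension of the Weyl group by the $\lcm(2,nd)$-torsion of a maximal torus split in degree $d$, and this integer is optimal too. Over perfect fields we give bounds for all smooth linear groups, with no condition on the characteristic. Along the way we prove that $H^1(k,T)$ is killed by $\lcm(1,\dots,r+1)$ for every torus $T$ of rank $r$.\\

{\bf Keywords:} Algebraic groups, group extensions, tori, integral representations.

{\bf MSC classes (2020):} 20G15, 14L15, 20C10, 11E72.
\end{abstract}

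\section{Introduction}
An extension of a finite group of order $n$ by an abstract abelian group splits once it is pushed forward by multiplication by $n$. Consequently, a complex algebraic group with $n$ components whose neutral component is a torus $T$ has a finite subgroup that meets every component and meets $T$ in its $n$-torsion. The same question makes sense for any extension of algebraic groups
\begin{equation}\label{ext}
1\to G\to H\to F\to 1\tag{$\star$}
\end{equation}
over a field $k$, with $F$ finite of order $n$. Following Brion, we call a finite $k$-subgroup $H'$ of $H$ mapping onto $F$ a \emph{quasi-complement}, and $S=H'\cap G$ its \emph{defect group}.\\

The existence of quasi-complements over perfect fields goes back to Borel and Serre (cf.~\cite[Lem.~5.11]{BS}) and to Platonov (cf.~\cite[Lem.~4.14]{Pl}). Brion proved it for all fields and raised the problem of bounding the defect group (cf.~\cite[\S1]{Br}). To our knowledge, the best general bound is that of Lucchini Arteche (cf.~\cite[Thm.~3.2]{LA}). Suppose that $G$ is smooth and linear, with a Weyl group $W$ of order $w$ and a maximal torus $T$ of rank $r$ split in degree $d$. He finds $S$ inside an extension of $W$ by $T[ndw]$, provided that $k$ is perfect, that $F$ is smooth, and that either $G^\circ$ is reductive or $nw$ is invertible in $k$. For connected $G$, in terms of $n$ and $r$ alone, this gives $|S|\leq n^r2^{O(r^2\log r)}$.

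Our aim is to find the true size of $S$. For connected reductive $G$, any field $k$ and any finite group scheme $F$, we replace $ndw$ by $\lcm(2,nd)$, and we show that the smallest defect group has order
\[n^r\,2^{\Theta(r\log^2r)}\]
in the worst case. The upper bound in this last statement uses the classification of finite simple groups. The lower bound comes from the Barnes--Wall lattices.\\

The text is organized in the following way.

In section \ref{sec tools} we obtain quasi-complements as kernels of crossed homomorphisms (\S\ref{sec crossed}). This leads us to morphisms of lattices that factor through a permutation lattice. We first bound the period of torsors under a torus in terms of its rank (\S\ref{sec period}). After some preparation on quasi-simple groups (\S\ref{sec simple}), we construct sublattices of small index whose inclusion factors in this way (\S\ref{sec index}). These last two subsections are only needed for the bound in terms of $n$ and $r$.

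Section \ref{sec reduction} contains the main result (Theorem \ref{main}). Besides reductive groups, it covers all smooth linear groups over a perfect field of characteristic $p$. In particular it gives a bound when $p$ divides $w$ but not $n$, a case left open in the last remark of \cite{LA}.

In section \ref{sec optimal} we give the lower bounds (Theorem \ref{optimal}). They also show that the contribution of the unipotent radical can be doubly exponential in its dimension, and that over an imperfect field it cannot be bounded in terms of $n$ and $\dim G$.

\section{Crossed homomorphisms and permutation lattices}\label{sec tools}
We write $\bar k$ for an algebraic closure of $k$ and $\Gamma$ for the absolute Galois group. A $k$-group is an affine group scheme of finite type over $k$. Reductive groups are smooth and connected. Quotients and formulas on points are understood in the sense of fppf sheaves. Logarithms are in base $2$ and all implied constants are absolute. We put
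\[\ell(r):=\lcm(1,2,\dots,r+1).\]

\subsection{Crossed homomorphisms and the transfer}\label{sec crossed}
Let $E$ be a $k$-group with a normal torus $T$, and let $E/T$ act on a torus $T'$. For a morphism $c:E\to T'$ and a point $y$ of $T'$ we set
\[\partial c(x,x')=c(x)\,{}^xc(x')\,c(xx')^{-1},\qquad \partial y(x)={}^xy\,y^{-1}.\]
We say that $c$ is a \emph{crossed homomorphism} if $\partial c=1$. Its \emph{weight} is the homomorphism $c|_T$. When $T'=T$, ``weight $m$'' means $t\mapsto t^m$. Products of crossed homomorphisms are crossed homomorphisms. In particular, if there is one of weight $m$ over a separable extension of degree $d$, then the product of its conjugates is defined over $k$ and has weight $md$.

\begin{lem}\label{kernel}
If the weight $\phi$ of a crossed homomorphism $c$ is an isogeny, then $c^{-1}(1)$ is a $k$-subgroup of $E$ and an extension of $E/T$ by $\ker\phi$.
\end{lem}
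\begin{proof}
The relation $\partial c=1$ shows that it is a subgroup. It meets $T$ in $\ker\phi$, and it maps onto $E/T$ because $c(tx)=\phi(t)c(x)$ and $\phi$ is surjective.
\end{proof}

An \emph{$E$-equivariant $T'$-torsor of weight $\phi$} is a $T'$-torsor $X$ over $k$, with action written $\ast$, together with an action of $E$ such that $x\cdot(t'\ast\xi)={}^xt'\ast(x\cdot\xi)$ for $x\in E$, and $t\cdot\xi=\phi(t)\ast\xi$ for $t\in T$. A point $\xi\in X(k)$ defines a crossed homomorphism of weight $\phi$ by $x\cdot\xi=c(x)\ast\xi$. The next lemma is the classical transfer in this language.

\begin{lem}\label{transfer}
If $F=E/T$ is finite of order $n$, there is a natural $E$-equivariant $T$-torsor $X_E$ of weight $n$. A homomorphic section $s:F\to E$ gives a $k$-point of $X_E$ fixed by $s(F)$.
\end{lem}
\begin{proof}
The sheaf $\Sigma$ of scheme-theoretic sections of $E\to F$ has a point over any field splitting $T$, since line bundles on a finite scheme are trivial. It is thus a torsor under the group $R_{F/k}(T_F)$ of maps $F\to T$. The group $E$ acts on it by $(x\cdot s)(f)=x\,s(\bar x^{-1}f)$, where $\bar x$ is the image of $x$ in $F$.

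The norm of the finite algebra $\mathcal O(F)$ gives, by descent from the split case, a homomorphism $R_{F/k}(T_F)\to T$. It is functorial in $T$, invariant under translations of $F$, and it sends the constant map $t$ to $t^n$. Let $X_E$ be the push-forward of $\Sigma$ along it. The last assertion holds because a homomorphic section is fixed by its image.
\end{proof}

\subsection{The period of a lattice}\label{sec period}
Let $\Pi$ be a finite group and $M$ a $\Pi$-lattice of rank $r$. For a subgroup $J$ we put $\epsilon_J=|J|^{-1}\sum_{g\in J}g$.

\begin{defi}
A morphism of $\Pi$-lattices is \emph{quasi-trivial} if it factors through a permutation lattice. We denote by $e(\Pi,M)$ the least $e\geq1$ such that multiplication by $e$ on $M$ is quasi-trivial. We denote by $\iota(\Pi,M)$ the least index of a $\Pi$-sublattice $M'$ such that the inclusion $M'\to M$ is quasi-trivial.
\end{defi}

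Quasi-trivial morphisms are stable under sums and under composition with arbitrary morphisms. If $x$ is a quasi-trivial $J$-endomorphism of $M$, then $\Tr_J^\Pi(x)=\sum_{g\in\Pi/J}gxg^{-1}$ factors through the induced permutation lattice. Hence
\begin{equation}\label{eq e}
e(\Pi,M)\ \text{ divides }\ [\Pi:J]\,e(J,M),\qquad \iota(\Pi,M)\leq e(\Pi,M)^r.
\end{equation}
A quasi-trivial morphism induces zero on $H^1(\Pi,-)$. By Hilbert's Theorem 90, a morphism of $k$-tori that is quasi-trivial on characters induces zero on $H^1(k,-)$.

\begin{pro}\label{period}
The integer $e(\Pi,M)$ divides $\ell(r)$. In particular, $\ell(r)$ kills $H^1(\Pi,M)$, and it kills $H^1(k,T)$ for every $k$-torus $T$ of rank $r$.
\end{pro}
\begin{proof}
By \cite{CHS}, the dual of $M$ carries a smooth projective $\Pi$-stable fan. Let $P$ be the group of functions on the dual of $M\otimes\mathbb R$ that agree on each cone with an element of $M$. It contains $M$. As the fan is smooth, evaluation at the primitive generators of the rays shows that $P$ is a permutation lattice. The convex elements of $P$ are support functions of polytopes with vertices in $M$, and their sum corresponds to the Minkowski sum. As the fan is projective, every element of $P$ is a difference of two convex ones.

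For such a polytope $Q$, the function
\[f_Q(j)=\sum_{x\in jQ\cap M}x\qquad(j=0,1,2,\dots)\]
is a polynomial of degree at most $r+1$. Its linear coefficient $\mathrm{st}(Q)$, the \emph{discrete Steiner point}, is additive for Minkowski sums (for both facts, cf.~\cite[\S3]{BL}). Thus $\mathrm{st}$ extends to a $\Pi$-equivariant homomorphism $P\to M\otimes\Q$, which is clearly the identity on $M$. With $\Delta$ the forward difference operator, Newton's formula gives
\[\mathrm{st}(Q)=\sum_{i=1}^{r+1}\frac{(-1)^{i-1}}{i}\,(\Delta^if_Q)(0)\in\frac1{\ell(r)}M.\]
So $\ell(r)\,\mathrm{st}:P\to M$ is the required factorization.
\end{proof}

\begin{rem}
No smaller integer works for all tori of rank $r$: the norm one torus of a cyclic extension of $\Q$ of degree $j$ has rank $j-1$ and its $H^1$ has exponent $j$. The same number $\ell(r)$ occurs in the bound of Duncan and Sharma for Amitsur groups (cf.~\cite{DS}).
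\end{rem}

\begin{lem}\label{projector}
Let $l$ be a prime, $r\geq1$, and $q$ the largest power of $l$ with $q\leq r$. Then $q\,\epsilon_JM\subset M$ for every $l$-subgroup $J$ of $\Pi$.
\end{lem}
\begin{proof}
Let $M_0$ be the kernel of $\epsilon_J$ on $M$. We may assume that its rank is less than $r$. Then $H^1(J,M_0)$ is killed by $|J|$ and by $\ell(r-1)$, hence by $q$. Apply this to the cocycle $g\mapsto gx-x$, for $x\in M$. We get $y\in M_0$ such that $qx-y$ is $J$-invariant, and so $q\epsilon_Jx=qx-y$.
\end{proof}

\subsection{Quasi-simple groups}\label{sec simple}
For a finite quasi-simple group $L$, let $\mu(L)\geq2$ be the least degree of a nontrivial irreducible complex representation. Fix an integer $R\geq2$.

\begin{lem}\label{cfsg}
Let $L\subset\GL_R(\mathbb C)$ be finite and quasi-simple. Then $\log|\out(L)|=O(\log R\,\log\mu(L))$. The same bound holds for $\log|L|$, unless $L$ is isomorphic to an alternating group.
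\end{lem}
\begin{proof}
We use the classification and may ignore finitely many groups. Suppose that $L/Z(L)$ is of Lie type, of rank $a$ over $\FF_q$. Then both logarithms are $O(a^2\log q)$, while $a\log q=O(\log\mu(L))$ by \cite{LaSe}, and $\mu(L)\leq R$.

Suppose that $L/Z(L)=\Al_a$ with $a$ large. Then $|\out(L)|=2$ and $\mu(L)=a-1$. If $L$ is the double cover, its faithful representations have degree at least $2^{\lfloor(a-2)/2\rfloor}$ (Schur), so $a=O(\log R)$. This suffices since $\log|L|\leq a\log a$.
\end{proof}

Alternating groups are too large for this bound. The following integer will replace their order.

\begin{lem}\label{alt}
For $a\geq5$ there are positive integers $b_a$, depending on $R$, with $\log b_a=O(\log R\,\log a)$ and such that, for every lattice $M$ of rank at most $R$:
\begin{enumerate}
\item if $\Al_a$ acts on $M$, then $b_a\epsilon_{\Al_a}M\subset M$;
\item if $A=\prod_i\Al_{a_i}$ acts on $M$, with all $a_i\geq 5$, then $e(A,M)$ divides $\prod_ib_{a_i}$.
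\end{enumerate}
\end{lem}
\begin{proof}
For a partition $\lambda$ of $a$ with transpose $\lambda'$, let $V_\lambda$ be the irreducible $\Q\Sy_a$-module, $f_\lambda$ its dimension and $z_\lambda$ its central idempotent. Call $a-\max(\lambda_1,\lambda_1')$ the depth of $\lambda$. We have $f_\lambda^2\geq2^{\mathrm{depth}(\lambda)}$, an inequality also used in \cite{Lee}. Indeed, a diagram of positive depth has two removable boxes, either at once or after one removal, and each removal lowers the depth by at most one. The inequality follows by induction from the branching rule.

Put $\delta=\min(a-3,\lfloor2\log(2R)\rfloor)$ and $a_0=a-\delta$. Let $\Lambda$ be the image of $\Z\Sy_a$ in the product of the $\mathrm{End}(V_\lambda)$ with $\lambda$ of depth at most $\delta$. Every depth is at most $a-3$, so every $\Sy_a$-lattice of rank at most $2R$ is a $\Lambda$-module.

We first bound the denominator of $\epsilon:=\epsilon_{\Sy_{a_0}}$. The Jucys--Murphy element $X=\sum_{i<a_0}(i\ a_0)$ is diagonal in Young's basis of $V_\lambda$. Its eigenvalue on a standard tableau is the content of the box containing $a_0$ (cf.~\cite{OV}). In depth at most $\delta$, this content lies in $[-\delta,\delta]$ or in $\pm[a_0-\delta-1,a_0-1]$, so it takes at most $4\delta+3$ values. The eigenspace for $a_0-1$ is the space of $\Sy_{a_0}$-invariants. Thus $\epsilon=\prod_j(X-j)/(a_0-1-j)$ in $\Lambda\otimes\Q$, with $j$ running over the other values. So $\beta\epsilon\in\Lambda$ for some positive integer $\beta\leq(2a)^{4\delta+2}$. We set
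\[q=a!/a_0!\leq a^\delta,\qquad b_a=2q^2\beta^2,\qquad J=\Al_{a_0}.\]

Suppose that $\lambda_1\geq a_0$. Let $c_\lambda$ be the Young symmetrizer (row sum times signed column sum) of a tableau with $1,\dots,a_0$ in its first row. It lies in $a_0!\,\epsilon\,\Z\Sy_a$, has trace $a!/f_\lambda$ on $V_\lambda$, and kills the other irreducible modules. Hence
\[x_\lambda:=\beta^2f_\lambda^2\,c_\lambda\,\epsilon/a_0!\]
lies in $\Lambda$, is invariant under left and right multiplication by $J$, and has trace $\beta^2f_\lambda q$ on $V_\lambda$. As $[\Sy_a:J]=2q$, Schur's lemma gives $\Tr_J^{\Sy_a}(x_\lambda)=b_az_\lambda$. The automorphism $g\mapsto\mathrm{sgn}(g)g$ of $\Lambda$ provides elements $x_\lambda$ with the same invariance and the same identity for the remaining $\lambda$ of depth at most $\delta$.

In particular $b_a\epsilon_{\Al_a}=b_a(z_{(a)}+z_{(1^a)})$ lies in $\Lambda$. It therefore preserves the lattice induced from $M$ to $\Sy_a$, of which $M$ is an $\Al_a$-direct summand. This proves 1.

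For 2, let $\tilde M$ be induced from $A$ to $\prod\Sy_{a_i}$. Under each factor it is a direct sum of lattices of rank at most $2R$, so the corresponding rings $\Lambda_i$ act on it, and these actions commute. Let $x$ be the product over $i$ of the elements $\sum_\lambda x_\lambda\in\Lambda_i$. It commutes with $\prod J_i$ and its image is fixed by this group, so it is quasi-trivial for $\prod J_i$. Its trace to $\prod\Sy_{a_i}$ is $\prod b_{a_i}$. We conclude by restricting to $A$ and passing to the direct summand $M$.
\end{proof}

\subsection{Sublattices of small index}\label{sec index}

\begin{lem}\label{glue}
Let $M\otimes\Q=V_1\oplus\dots\oplus V_t$, where $\Pi$ permutes the summands. Let $M_i=M\cap V_i$, let $r_i$ be its rank and let $\Pi_i\subset\GL(M_i)$ be the image of the stabilizer of $V_i$. Suppose that $b_i$ times the projection onto $V_i$ maps $M\cap(V_1\oplus\dots\oplus V_i)$ into $M_i$, for positive integers $b_i$. Then
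\[\iota(\Pi,M)\leq\prod_ib_i^{r_i}\,\iota(\Pi_i,M_i).\]
\end{lem}
\begin{proof}
Filtering by the subspaces $V_1\oplus\dots\oplus V_i$ shows that $\bigoplus M_i$ has index at most $\prod b_i^{r_i}$ in $M$. In each orbit of summands choose one $M_i$ and a sublattice realizing $\iota(\Pi_i,M_i)$. The sum of all their translates maps to $\bigoplus M_i$ through a sum of induced permutation lattices.
\end{proof}

\begin{pro}\label{index}
For every lattice $M$ of rank $r$ and every finite subgroup $\Pi$ of $\GL(M)$, we have $\log\iota(\Pi,M)=O(r\log^2(r+1))$.
\end{pro}
\begin{proof}
Fix $R\geq2$ and put $\rho=\log R$. For a quasi-simple $L\subset\GL_R(\mathbb C)$, set $b(L)=b_a$ if $L\cong\Al_a$ and $b(L)=|L|$ otherwise. Then $b(L)\epsilon_L$ preserves every $L$-lattice of rank at most $R$. By Lemmas \ref{cfsg} and \ref{alt}, there is an absolute constant $C_1$ such that
\begin{equation}\label{eq b}
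\log b(L)\leq C_1\rho\log\mu(L),\qquad\log|\out(L)|\leq C_1\rho\log\mu(L).
\end{equation}

Recall that the \emph{components} of $\Pi$ are its subnormal quasi-simple subgroups. They commute with each other and with the Fitting subgroup $\Fit$. If $E$ denotes their product, then $E\cdot\Fit$ contains its own centralizer (cf.~\cite[\S31]{As}). Call a component $L$ \emph{full} if $M^L=0$, and put
\[\nu(\Pi)=\sum_{L\text{ full}}\log\mu(L).\]
Under the product of the full components, an irreducible constituent of $M\otimes\mathbb C$ is a tensor product of nontrivial representations. Hence $\nu(\Pi)\leq\log r$. We prove by induction on $r$, for $1\leq r\leq R$, that
\begin{equation}\label{eq ind}
\frac1r\log\iota(\Pi,M)\leq C_2\rho^2+\rho\log r+C_1\rho\,(\rho-\nu(\Pi)),
\end{equation}
where $C_2$ is an absolute constant given by Case 3 below. Taking $R=r+1$ then proves the proposition. Write $V=M\otimes\Q$.

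\paragraph*{Case 1: some component is not full.}
Let $\mathcal L$ be the set of components that are not full. For $I\subset\mathcal L$, let $V_I$ be the image of $\prod_{L\in I}(1-\epsilon_L)\prod_{L\in\mathcal L\smallsetminus I}\epsilon_L$. The space $V$ is the direct sum of the $V_I$, which are permuted by $\Pi$. At least two of them are nonzero, since a member of $\mathcal L$ acts nontrivially and has nonzero invariants.

Order the nonzero $V_I$ by increasing $|I|$. On the sum of $V_I$ and its predecessors, the projection onto $V_I$ equals $\prod_{L\in I}(1-\epsilon_L)$, because no earlier subset contains $I$. So Lemma \ref{glue} applies with $b_I=\prod_{L\in I}b(L)$.

The full components of $\Pi$ and the members of $I$ stabilize $V_I$ and map onto full components of $\Pi_I$. These images are distinct, since they commute and are not abelian. As $\mu$ does not decrease in a quotient, \eqref{eq b} gives
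\[\log b_I\leq C_1\rho\,(\nu(\Pi_I)-\nu(\Pi)).\]
Thus \eqref{eq ind} for the $M_I$ implies \eqref{eq ind} for $M$.

\paragraph*{Case 2: $V$ is not isotypic under some elementary abelian normal subgroup $A$.}
Let $V_1,\dots,V_t$ be the isotypic components over $\Q$, with $V_1$ of largest dimension. Their projectors are of the form $\epsilon_A$ or $\epsilon_{A'}-\epsilon_A$, with $A'$ of prime index in $A$. By Lemma \ref{projector}, we may apply Lemma \ref{glue} with $b_1=1$ and $b_i\leq r$ for $i\geq2$. Since $r_i\leq r/2$ for $i\geq2$, we have
\[\log b_i+\rho\log r_i\leq\rho\log r\quad\text{for all }i.\]
Components centralize $A$, so they stabilize each $V_i$, and $\nu(\Pi_i)\geq\nu(\Pi)$ as before. Again \eqref{eq ind} follows by induction.

\paragraph*{Case 3: neither of the above holds.}
A nontrivial elementary abelian normal subgroup now acts faithfully and isotypically. It therefore has prime order and no nonzero invariants. Let $B$ be a maximal abelian normal subgroup of $\Pi$. It follows that $B$ is cyclic and that all its characters occurring in $V\otimes\mathbb C$ are faithful. So $\varphi(|B|)\leq r$, where $\varphi$ is Euler's function, and $|B|\leq2r^2$.

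The centralizer $Q$ of $B$ in $\Fit$ has index at most $r$ in $\Fit$, and its center is $B$ by maximality. Its nilpotency class $j$ is at most $2$. Otherwise the term $\gamma_{j-1}(Q)$ of its lower central series would be abelian, normal in $\Pi$ and would centralize $B$. It would then lie in $B$ and be central, which is absurd. An irreducible constituent of $V\otimes\mathbb C$ under $Q$ is faithful on the center, so its degree is $[Q:B]^{1/2}$. We conclude that $|\Fit|\leq2r^5$, whence $\log|\aut(\Fit)|\leq\log^2|\Fit|=O(\rho^2)$.

All components are full, so $\sum_L\log\mu(L)\leq\rho$ and their number $t$ is at most $\rho$. The kernel of $\Pi\to\aut(\Fit)\times\out(E)$ lies in $E\cdot\Fit$, and $|\out(E)|\leq t!\prod_L|\out(L)|$. By \eqref{eq b} we get $\log[\Pi:E]=O(\rho^2)$. Now apply \eqref{eq e} and Lemma \ref{alt} to the product of the components that are alternating groups:
\[e(\Pi,M)\leq[\Pi:E]\prod_Lb(L)\leq2^{C_2\rho^2}\]
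for an absolute $C_2$. Since $\iota(\Pi,M)\leq e(\Pi,M)^r$, this proves \eqref{eq ind}.
\end{proof}

\begin{rem}
The analysis in Case 3 is the usual one for primitive linear groups. Lee used structure theory of this kind to show that an irreducible rational representation of dimension $r$ has a nonzero orbit of size $2^{O(\log^2 2r)}$ (cf.~\cite[Thm.~1.2]{Lee}). That result concerns $M\otimes\Q$ only, whereas $\iota(\Pi,M)$ depends on the lattice.
\end{rem}

\section{Reduction of extensions}\label{sec reduction}
For comparison, here is the quantitative part of the result that we improve.

\begin{thm}[{\cite[Thm.~3.2]{LA}}]\label{old}
Let $k$ be perfect and consider \eqref{ext} with $F$ smooth of order $n$ and $G$ smooth and linear. Let $T$ be a maximal torus of $G$ split in degree $d$, and let $w$ be the order of $W=\pi_0(N_G(T))$. If $G^\circ$ is reductive or $nw$ is invertible in $k$, then some smooth defect group is contained in an extension of $W$ by $T[ndw]$.
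\end{thm}

We state our result for connected $G$. The general case is covered by the remark that follows it.

\begin{thm}\label{main}
Let $k$ be a field of characteristic $p\geq0$. Consider an extension \eqref{ext} of a finite $k$-group $F$ of order $n$ by a smooth connected linear $k$-group $G$. Let $T$ be a maximal torus of $G$, of rank $r$, split by a separable extension $K/k$ of degree $d$. Let $W$ be the Weyl group and $w$ its order.
\begin{enumerate}
\item[(a)] If $G$ is reductive, there is a quasi-complement in $N_H(T)$ whose defect group is an extension of $W$ by $T[m]$, where
\[m=\lcm(2,nd).\]
If $G$ is a torus, one may take for $m$ any multiple of $n\gcd(d,\ell(r))$.
\item[(b)] If $G$ is reductive with center of dimension $z$, there is a quasi-complement in $N_H(T)$ whose defect group $S$ maps onto $W$ and satisfies
\[|S|\leq n^z\,2^{Cr\log^2(r+1)},\]
where $C$ is an absolute constant. If $G$ is semisimple, one can take $|S|\leq(32r^2)^r$.
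\item[(c)] Let $k$ be perfect and $F$ smooth, with no further assumption on $G$. Let $U$ be the unipotent radical of $G$ and $u=\dim Z_G(T)-r$. Let $\bar S$ be the reduced subgroup of a defect group given by {\rm(a)} or {\rm(b)} for $H/U$. Then there is a smooth quasi-complement in $N_H(T)$ whose defect group is an extension of $\bar S$ by a subgroup $S_U$ of $U$. The group $S_U$ is trivial if $nw$ is invertible in $k$. Otherwise
\[|S_U|=p^a\quad\text{with}\quad a<(n|\bar S|)^{2u}.\]
\end{enumerate}
\end{thm}

\begin{rem}
If $G$ is smooth with $j$ geometric components, apply the theorem to $G^\circ$, replacing $n$ by $nj$. The result is also a quasi-complement for $G$, with a defect group $j$ times larger. This recovers Theorem \ref{old}. Indeed, the integer $w$ there equals $jw^\circ$, where $w^\circ$ is the order of the Weyl group of $G^\circ$, and $w^\circ$ is even unless $G^\circ/U$ is a torus.

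For tori and \'etale $F$, the value $m=nd$ is in \cite{LA} and \cite[Rem.~3.2]{Br}. Finite subgroups of normalizers of split tori go back to Tits \cite{Ti}, and were used to reduce torsors in \cite{CGR} and \cite[\S3]{GP}. The stabilizer of a pinning is a standard tool for disconnected groups (cf.~\cite{GV}).
\end{rem}

The unipotent radical will be handled by the following lemma. It is a quantitative form of the corresponding arguments in \cite{LA} and \cite{Br}.

\begin{lem}\label{unip}
Let $k$ be perfect. Let $E$ be an extension of a smooth finite $k$-group $Q$ of order $q$ by a smooth connected unipotent $k$-group $U$ of dimension $u$. If $q$ is invertible in $k$, the extension splits. Otherwise it has a smooth quasi-complement with defect group of order $p^a$, where $a<q^{2u}$.
\end{lem}
\begin{proof}
Since $k$ is perfect, $U$ is split. So $E\to Q$ has a scheme-theoretic section $s$ with $s(1)=1$. Put $\gamma(f,f')=s(f)s(f')s(ff')^{-1}$ for $f,f'\in Q(\bar k)$.

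Let $q$ be invertible. If $U$ is commutative, then $U(\bar k)$ is uniquely $q$-divisible and $f\mapsto(\prod_{f'}\gamma(f,f'))^{-1/q}s(f)$ is a $\Gamma$-equivariant homomorphic section. The general case follows by induction along the derived series.

Otherwise, consider the $\Gamma$-stable group generated by $s(Q(\bar k))$. By Schreier's lemma, its intersection $S$ with $U(\bar k)$ is generated by the $g=(q-1)^2$ elements $\gamma(f,f')$ with $f,f'\neq1$. Put $S_1=S$ and $S_{i+1}=S_i^p[S,S_i]$. The group $U_{\bar k}$ has a central series with $u$ quotients isomorphic to $\mathbb G_{\mathrm a}$, so $S_{u+1}=1$. The quotient $S_{i+1}/S_{i+2}$ is generated by the $p$-th powers of generators of $S_i/S_{i+1}$ and by their commutators with the generators of $S$. Hence $S_i/S_{i+1}$ has dimension at most $g(g+1)^{i-1}$ over $\FF_p$, and $a\leq(g+1)^u-1<q^{2u}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
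Put $N=N_H(T)$. When $G$ is reductive, its maximal tori over any $k$-scheme are locally conjugate (cf.~\cite[XII, Thm.~1.7]{SGA3}), so $N/T$ is an extension of $F$ by $W$. By Lemma \ref{kernel}, parts (a) and (b) then amount to finding crossed homomorphisms on $N$ of suitable weights.

\paragraph*{Step 1: the case of tori.}
Let $G=T$, and let $\phi:T\to T'$ be an $F$-equivariant isogeny inducing zero on $H^1(k,-)$. The push-forward of the torsor $X_H$ of Lemma \ref{transfer} along $\phi$ has a $k$-point. It gives a crossed homomorphism $H\to T'$ of weight $t\mapsto\phi(t)^n$. The group $H^1(k,T)$ is killed by $d$, and by $\ell(r)$ thanks to Proposition \ref{period}. Taking for $\phi$ a multiple of $\gcd(d,\ell(r))$ proves (a) for tori.

Now let $M$ be the character lattice of $T$. The group $F$ acts on $T$ through $\pi_0(F)$. The images of $\Gamma$ and $F(\bar k)$ in $\GL(M)$ are finite and the first normalizes the second, so they generate a finite group $\Pi$. A sublattice realizing $\iota(\Pi,M)$ corresponds to an isogeny $\phi$ as above. We obtain a crossed homomorphism whose weight is an isogeny of degree $n^r\iota(\Pi,M)$.

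\paragraph*{Step 2: the bound on the order.}
Let $G$ be reductive, with root system $\Phi$, and put $T_\der=T\cap G_\der$. Apply Step 1 to $H/G_\der$, an extension of $F$ by the torus $T/T_\der$ of rank $z$. We get a crossed homomorphism $c_1:N\to T'$ whose weight factors through an isogeny $T/T_\der\to T'$ of degree $n^z\iota$. Here $\log\iota=O(z\log^2(z+1))$ by Proposition \ref{index}.

Let $T_\Phi$ be the $k$-torus whose cocharacter lattice is the free abelian group on $\Phi$. The group $N$ acts on it by permuting the roots. The sum of the root spaces in the Lie algebra of $G$ is defined over $k$. Its vectors with all components nonzero form an $N$-equivariant $T_\Phi$-torsor of weight $t\mapsto(\alpha(t))_{\alpha}$, and this torsor has a $k$-point by Hilbert's Theorem 90. Composing with the equivariant map $(t_\alpha)\mapsto\prod\alpha^\vee(t_\alpha)$, we obtain a crossed homomorphism $c_2:N\to T_\der$ of weight
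\[t\mapsto\prod_{\alpha\in\Phi}\alpha^\vee(\alpha(t)).\]

Let $\Phi_i$ be an irreducible component of $\Phi$, of rank $r_i$ and Coxeter number $h_i$. On the span of its coroots, this weight commutes with $W$ and has trace $2|\Phi_i|=2h_ir_i$. It is therefore the scalar $2h_i$. So the weight of $(c_1,c_2):N\to T'\times T_\der$ is an isogeny, and Lemma \ref{kernel} gives a defect group of order
\[|S|=n^z\,\iota\;w\prod_i(2h_i)^{r_i}.\]
Since $w\leq\prod h_i^{r_i}$ and $h_i\leq4r_i$, we have $w\prod(2h_i)^{r_i}\leq(32r^2)^r$. This proves (b).

\paragraph*{Step 3: a cochain over the splitting field.}
We turn to (a). The minimal splitting field of $T$ is Galois of degree dividing $d$, and we may raise crossed homomorphisms to powers. So we assume that $K/k$ is Galois. In this step we work over $K$.

Choose a pinning of $(G,T)$, with Borel subgroup $B$. Let $H_0\subset H$ be its stabilizer and $Z$ the scheme-theoretic center of $G$. The automorphism scheme of $G$ is the semi-direct product of $G/Z$ with the group of pinned automorphisms (cf.~\cite[XXIV, Thm.~1.3]{SGA3}). Hence $H_0$ is an extension of $F$ by $Z$, and $E=TH_0$ is an extension of $F$ by $T$. For $v\in W$, let $g_v\in N_G(T)(K)$ be the Tits representative attached to the pinning. Then $N$ is the disjoint union of the $g_vE$, and $hg_vh^{-1}=g_{hvh^{-1}}$ for $h\in H_0$.

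Let $D$ be the free abelian group on the set of walls $\{\pm\alpha\}$, and let $\eta:D\to T(K)$ send $\{\pm\alpha\}$ to $\alpha^\vee(-1)$. This map is equivariant for $N$ and for $\gal(K/k)$. For Borel subgroups $B',B''$ containing $T$, let $\omega(B',B'')\in D$ be the sum of the walls separating their chambers. Define a locally constant function on $N$ by $a_B(x)=\omega(B,{}^xB)$. With $\partial$ written additively, $\partial a_B(x,x')$ is twice the sum of the walls that separate ${}^xB$ from both $B$ and ${}^{xx'}B$. Put
\[\tau=\eta(\tfrac12\partial a_B),\qquad\text{so that }\tau^2=1.\]
The multiplication rule for Tits representatives is $g_vg_{v'}=\tau(g_v,g_{v'})g_{vv'}$ (cf.~\cite[Lem.~2.1.A]{LS}). It is an identity in the Chevalley group over $\Z$, so it holds in every characteristic. Since $E$ normalizes $B$, for $x=tg_vh$ and $x'=t'g_{v'}h'$ with $t,t'\in T$ and $h,h'\in H_0$ we get
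\begin{equation}\label{eq tits}
xx'=\bigl(t\;{}^xt'\,\tau(x,x')\bigr)\;g_{vhv'h^{-1}}\;hh'.
\end{equation}

As $T$ is split, $X_E$ has a $K$-point $\xi$. It defines a crossed homomorphism $c:E\to T$ of weight $n$. The extension $E/Z$ is split by $H_0/Z$, so $X_{E/Z}=X_E/Z$ has a $K$-point $\xi_0$ fixed by $H_0$. Write the image of $\xi$ as $\bar y\ast\xi_0$ with $\bar y\in(T/Z)(K)$, and lift $\bar y$ to $y\in T(\bar k)$. Over $\bar k$, the crossed homomorphism $c_0=c\cdot(\partial y)^{-1}$ then maps $H_0$ into $Z$. Define $\psi:N\to T$ by
\[\psi(g_ve)={}^vc(e)\cdot{}^vy\,y^{-1}\qquad(e\in E).\]
This morphism is defined over $K$, because $t\mapsto{}^vt\,t^{-1}$ factors through $T/Z$. Over $\bar k$, the morphism $\psi_0=\psi\cdot(\partial y)^{-1}$ sends $g_ve$ to ${}^vc_0(e)$. As $W$ acts trivially on $Z$, this reads $\psi_0(tg_vh)=t^nc_0(h)$. By \eqref{eq tits} we have $\partial\psi_0=\tau^n$, and hence
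\[\partial\psi=\tau^n,\qquad\psi(t)=t^n\quad(t\in T).\]

\paragraph*{Step 4: descent to $k$.}
If $n$ is even, $\psi$ is a crossed homomorphism over $K$, and the product of its conjugates has weight $nd$. If $nd$ is odd, the same argument applied to $\psi^2$ gives the weight $2nd$.

Suppose that $n$ is odd and $d$ is even. Choose $\sigma\in\gal(K/k)$ of order $2$, with fixed field $k'$, and put $B'=\sigma(B)$. The closed path of chambers $B,{}^xB,{}^xB',B',B$ crosses each wall an even number of times. Hence
\[\beta=\tfrac12\bigl(a_B+a_{B'}-\partial(\omega(B,B'))\bigr)\]
takes values in $D$. The morphism $\eta(\beta):N_K\to T_K$ is $\sigma$-invariant and trivial on $T$, and its coboundary is $\tau\cdot{}^\sigma\tau$. So $\psi\cdot{}^\sigma\psi\cdot\eta(\beta)$ is a crossed homomorphism of weight $2n$ defined over $k'$. The product of its $d/2$ conjugates has weight $nd$. This proves (a).

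\paragraph*{Step 5: the general linear case.}
Let $k$ be perfect and $F$ smooth, and let $\bar T\cong T$ be the image of $T$ in $G/U$. Let $Q\subset N_{H/U}(\bar T)$ be the reduced subgroup of a quasi-complement given by (a) or (b). It is an extension of $F$ by $\bar S$. A smooth finite subgroup of a torus has order invertible in $k$. So the order $n|\bar S|$ of $Q$ is invertible in $k$ exactly when $nw$ is.

The map $N(\bar k)\to N_{H/U}(\bar T)(\bar k)$ is onto, since the maximal tori of $TU$ are conjugate under $U(\bar k)$. Its kernel is $U_0(\bar k)$, where $U_0=Z_U(T)$. This group is smooth and connected, and it has dimension $u$ because $Z_G(T)=T\times U_0$. The reduced preimage of $Q$ in $N$ is thus an extension of $Q$ by $U_0$. Lemma \ref{unip} applied to it proves (c).
\end{proof}

\section{Some optimality results}\label{sec optimal}
The lower bounds below hold for all quasi-complements, however they are constructed.

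\begin{thm}\label{optimal}
There exist extensions \eqref{ext} with the following properties.
\begin{enumerate}
\item For any $n\geq2$ and $d\geq1$: $k=\Q$, $G$ is a torus split in degree $d$, and every defect group has exponent divisible by $nd$.
\item For any $n,r\geq1$: $k=\Q$, $G=\gm^r$, and every defect group has order at least $n^r$.
\item For any large enough $r$ and any power of two $n\geq2$: $k$ is a number field, $G$ is a torus of rank $r$, and every defect group has order at least $n^r2^{cr\log^2r}$, where $c>0$ is an absolute constant.
\item For any prime $p$ and $u\geq1$: $k$ is algebraically closed of characteristic $p$, $F=(\Z/p)^2$, $G$ is smooth, connected and unipotent of dimension $u$, and every defect group has order at least $p^{2^u/(u+1)}$.
\item For any power $q>1$ of a prime $p$: $k=\FF_p(s,t)$, $F=\Z/p$, $G$ is a form of $\mathbb G_{\mathrm a}$, and every defect group has order at least $q$.
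\end{enumerate}
\end{thm}

\begin{proof}
1. Let $K/\Q$ be cyclic of degree $d$ with group $\Delta$, let $l$ be an inert prime and let $F=\langle f\rangle$ be cyclic of order $n$. Let $I=(f-1)\Z[F]$, with trivial action of $\Delta$. View the surjection $\pi:\Z[F\times\Delta]\to I$, $1\mapsto f-1$, as a map of cocharacter lattices. It gives an exact sequence of tori $1\to G\to T_1\to T_2\to1$. The map $\zeta(g)=(g-1)\otimes l$ is a crossed homomorphism $F\to T_2(\Q)$. We set
\[H=\{(x,g)\in T_1\rtimes F:\ \pi(x)=\zeta(g)\}.\]

Suppose that the defect group of $H'$ is killed by $m$. The map $(x,g)\mapsto x^m$ on $H'$ then induces a crossed homomorphism $F\to T_1(\Q)$ lifting $\zeta^m$. Taking valuations at $l$, we get one with values in $\Z[F\times\Delta]^\Delta\cong\Z[F]$, on which $\pi$ is multiplication by $d(f-1)$. Since $H^1(F,\Z[F])=0$, there is $y\in\Z[F]$ with $m(f-1)=d(f-1)^2y$. Thus $m=d(f-1)y+j\sum_{g\in F}g$ for some integer $j$. The coefficient of $f$ shows that $d$ divides $j$, and the augmentation gives $m=nj$.\\

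2. We give the construction for any torus $T$ of rank $r$ over a number field $k$, split by a Galois extension $K$. Let $y_1,\dots,y_r$ be a basis of its cocharacter lattice. Choose primes $\mathfrak P_1,\dots,\mathfrak P_r$ of $K$ above distinct totally split primes of $k$. Choose $\varpi_i\in K^*$ of valuation $1$ at $\mathfrak P_i$ and $0$ at all other conjugates of the $\mathfrak P_j$. Then $\theta=\prod_iN_{K/k}(y_i(\varpi_i))\in T(k)$ has valuation $y_i$ at $\mathfrak P_i$. Put
\[A_n=(T\times\Z)/\langle(\theta^{-1},n)\rangle.\]
This is a commutative extension of $\Z/n$ by $T$. If $S$ is a defect group, then $A_n/S$ splits, so $\theta$ becomes an $n$-th power in $(T/S)(k)$. Each $y_i$ is then divisible by $n$ as a cocharacter of $T/S$, which means that $T[n]\subset S$.\\

3. We use the Clifford groups, which act on the Barnes--Wall lattices. Let $\mathcal O=\Z[i,1/2]$. Let $P_a\subset\GL((\mathcal O^2)^{\otimes a})$ be generated by the scalar $i$ and by the matrices $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\mathrm{diag}(1,-1)$ acting on any one factor. Let $\Pi_a$ be generated by $P_a$, by $\frac{1+i}2\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ and $\mathrm{diag}(1,i)$ on any one factor, and by $\mathrm{diag}(1,1,1,-1)$ on any two factors.

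Up to scalars, $\Pi_a$ is the complex Clifford group. Its scalars are roots of unity, as one sees on determinants, so they are powers of $i$. Hence $P_a$ is normal in $\Pi_a$, and conjugation on $P_a/\langle i\rangle=\FF_2^{2a}$ identifies $\Pi_a/P_a$ with $\mathrm{Sp}_{2a}(\FF_2)$ (cf.~\cite[\S6]{NRS}). Representatives of $P_a/\langle i\rangle$ form an $\mathcal O$-basis of the matrix algebra $\mathrm M_{2^a}(\mathcal O)$. Let $Y$ be the $\Pi_a$-lattice generated by the standard basis. It has rank $2^{a+1}$ over $\Z$, and $Y[1/2]=\mathcal O^{2^a}$.

Let $1\leq j\leq a$ and $q_j=2^j+1$. The elements of norm one in $\FF_{4^j}/\FF_{2^j}$ give a cyclic subgroup of $\mathrm{Sp}_{2j}(\FF_2)$ of order $q_j$ that acts freely on nonzero vectors. Lift a generator to $g_j\in\Pi_j$ of order $q_j$. Conjugation by $g_j$ permutes the $4^j$ basis lines of $\mathrm M_{2^j}(\mathcal O)$, with one fixed line and $2^j-1$ free orbits. So over $\mathbb C$, and over each residue field of $\mathcal O$, the centralizer of $g_j$ has dimension $2^j$. That is, $g_j$ has a cyclic vector over each of these fields.

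The complex eigenvalues of $g_j$ are thus all the $q_j$-th roots of unity but one. The missing one is $-\mathrm{tr}(g_j)\in\Q(i)$, so it equals $1$, and $\det(1-g_j)=q_j$. The cokernel of $1-g_j$ is a cyclic $\mathcal O$-module, hence isomorphic to $\mathcal O/q_j$. Viewing $g_j$ in $\Pi_a$ through the first $j$ factors, we conclude that $H^1(\langle g_j\rangle,Y)=Y/(1-g_j)Y$ has an element of order $q_j$.

Let $K/k$ be a Galois extension of number fields with group $\Pi_a$, and let $T_0$ be the $k$-torus with cocharacter lattice $Y$. By Chebotarev's theorem, $\langle g_j\rangle$ is the decomposition group of an unramified prime. The valuations at its conjugates give a map $K^*\to\Z[\Pi_a/\langle g_j\rangle]$, which has an equivariant section by weak approximation in $K^{\langle g_j\rangle}$. By Shapiro's lemma, $H^1(\langle g_j\rangle,Y)$ is a direct summand of $H^1(\Pi_a,Y\otimes K^*)=H^1(k,T_0)$. So there is a class $\alpha\in H^1(k,T_0)$ of odd order
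\[q=\lcm(q_1,\dots,q_a).\]

To estimate $q$, let $\Phi_m$ be the $m$-th cyclotomic polynomial. For an odd prime $l$, the indices $m$ with $l\mid\Phi_m(2)$ differ by factors that are powers of $l$. So the $l$-part of $\prod_{j\leq a}\Phi_{2j}(2)$ divides a single $q_j$, and the whole product divides $q$. Moreover $\Phi_m(2)\geq2^{\varphi(m)}\prod_{j\geq1}(1-2^{-j})>2^{\varphi(m)-2}$. Thus, for large $a$ and an absolute $c_0>0$,
\[\log q\geq\sum_{j\leq a}(\varphi(2j)-2)\geq c_0a^2.\]

Now choose $a$ with $2^{a+1}\leq r<2^{a+2}$ and put $T=T_0\times\gm^{r-2^{a+1}}$. Let $\{\pm1\}$ act by inversion on the group $A_{n/2}$ of part 2. Let $H$ be the inner twist of $A_{n/2}\rtimes\{\pm1\}$ by a cocycle representing $\alpha$. It is an extension by $T$ of a dihedral group of order $n$, and it contains $A_{n/2}$. Its component above $-1$ is a $T$-torsor of class $2\alpha$.

Let $S$ be a defect group. By part 2 it contains $T[n/2]$. The class $2\alpha$ comes from $H^1(k,S)$, so $q$ divides the exponent of the image $S_0$ of $S$ in $T_0$. The odd part of $S_0$ corresponds to a $\Pi_a$-stable $\Z[1/2]$-lattice containing $\mathcal O^{2^a}$. This lattice is stable under $\mathrm M_{2^a}(\mathcal O)$, so it equals $\mathfrak a^{-1}\mathcal O^{2^a}$ for an ideal $\mathfrak a$. The odd part of $S_0$ therefore has order $|\mathcal O/\mathfrak a|^{2^a}\geq q^{2^a}$. As $n$ is a power of two,
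\[|S|\geq(n/2)^r\,q^{r/4}\geq n^r\,2^{cr\log^2r}\]
for large $r$.\\

4. Let $k$ be an algebraic closure of $\FF_p(t)$, and let $k\{\tau\}$ be the twisted polynomial ring in which $\tau x=x^p\tau$. The elements $1+c_1\tau+\dots+c_{u+1}\tau^{u+1}$ modulo $\tau^{u+2}$ form a unipotent algebraic group. Define $H$ by $c_1\in\FF_p+\FF_pt$ and $G$ by $c_1=0$. A quasi-complement contains elements $1+x_0$ and $1+x_1$ with $x_e\equiv t^e\tau$ modulo $\tau^2$. The monomials
\[x_{e_0}x_{e_1}\cdots x_{e_u}=t^{e_0+e_1p+\dots+e_up^u}\tau^{u+1}\]
are linearly independent over $\FF_p$. An iterated commutator of length $u+1$ in the $1+x_e$ equals $1$ plus the corresponding Lie bracket of the $x_e$. So $S$ contains a copy of the part of degree $u+1$ of the free Lie algebra on two generators over $\FF_p$. By Witt's formula, its dimension is at least $2^u/(u+1)$.\\

5. Define $H\subset\mathbb G_{\mathrm a}^2$ by $y^q-sx^q-x\in\FF_pt$, and $G$ by $y^q-sx^q-x=0$. Over $\bar k$, the function $y-s^{1/q}x$ identifies $G$ with $\mathbb G_{\mathrm a}$. A quasi-complement gives a solution of $y^q-sx^q-x=t$ in a field $L$ with $[L:k]\leq|S|$. Extend to $L$ the valuation $v$ that is trivial on $\FF_p(s)$ and has $v(t)=-1$. Then $\gamma=\min(v(x),v(y))$ is negative. If $v(y^q-sx^q)=q\gamma$, then $q\gamma=-1$ and the ramification index is at least $q$. Otherwise $s$ is a $q$-th power in the residue field, and the residue degree is at least $q$.
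\end{proof}

\begin{rems}
{\bf 1.} The factor $2$ in Theorem \ref{main}(a) is needed as well. In $\mathrm{SL}_2$ over $\Q$, every representative of the nontrivial element of $W$ has square $-1$. So for the product of $\mathrm{SL}_2$ with the group in part 1 above, the conclusion of (a) holds only when $\lcm(2,nd)$ divides $m$.\\
{\bf 2.} We have not determined the best constants $c$ and $C$. In Theorem \ref{main}(c), only the doubly exponential growth in $u$ is shown to be necessary, and the example has $p$ dividing $n$. When $p$ divides $w$ but not $n$, we do not know whether there is a bound independent of $u$.
\end{rems}

\begin{thebibliography}{SGA3}
\bibitem[As]{As} M.~Aschbacher, \emph{Finite group theory}, 2nd ed., Cambridge Univ. Press, 2000.
\bibitem[BS]{BS} A.~Borel, J.-P.~Serre, Th\'eor\`emes de finitude en cohomologie galoisienne, \emph{Comment. Math. Helv.} 39 (1964).
\bibitem[BL]{BL} K.~J.~B\"or\"oczky, M.~Ludwig, Minkowski valuations on lattice polytopes, \emph{J. Eur. Math. Soc.} 21 (2019); arXiv:1602.01117.
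\bibitem[Br]{Br} M.~Brion, On extensions of algebraic groups with finite quotient, \emph{Pacific J. Math.} 279 (2015); arXiv:1503.06564.
\bibitem[CGR]{CGR} V.~Chernousov, P.~Gille, Z.~Reichstein, Reduction of structure for torsors over semilocal rings, \emph{Manuscripta Math.} 126 (2008).
\bibitem[CHS]{CHS} J.-L.~Colliot-Th\'el\`ene, D.~Harari, A.~N.~Skorobogatov, Compactification \'equivariante d'un tore (d'apr\`es Brylinski et K\"unnemann), \emph{Expo. Math.} 23 (2005).
\bibitem[DS]{DS} A.~Duncan, S.~Sharma, The numerical Amitsur group, arXiv:2505.23957.
\bibitem[GV]{GV} M.~Gaetz, D.~Vogan, Disconnected reductive groups, arXiv:2310.00170.
\bibitem[GP]{GP} P.~Gille, R.~Parimala, preprint on local-global principles over semiglobal fields, arXiv:2406.17355.
\bibitem[LaSe]{LaSe} V.~Landazuri, G.~M.~Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} 32 (1974).
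\bibitem[LS]{LS} R.~P.~Langlands, D.~Shelstad, On the definition of transfer factors, \emph{Math. Ann.} 278 (1987).
\bibitem[Lee]{Lee} J.~Lee, An upper bound for counting algebraic tori over $\Q$ by Artin conductor, arXiv:2608.03651.
\bibitem[LA]{LA} G.~Lucchini Arteche, Extensions of algebraic groups with finite quotient and nonabelian 2-cohomology, \emph{J. Algebra} 492 (2017).
\bibitem[NRS]{NRS} G.~Nebe, E.~M.~Rains, N.~J.~A.~Sloane, The invariants of the Clifford groups, \emph{Des. Codes Cryptogr.} 24 (2001).
\bibitem[OV]{OV} A.~Okounkov, A.~Vershik, A new approach to representation theory of symmetric groups, \emph{Selecta Math.} 2 (1996).
\bibitem[Pl]{Pl} V.~P.~Platonov, The theory of algebraic linear groups and periodic groups, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 30 (1966).
\bibitem[SGA3]{SGA3} M.~Demazure, A.~Grothendieck, \emph{Sch\'emas en groupes}, Lecture Notes in Math. 151--153, Springer, 1970.
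\bibitem[Ti]{Ti} J.~Tits, Normalisateurs de tores. I. Groupes de Coxeter \'etendus, \emph{J. Algebra} 4 (1966).
\end{thebibliography}

\end{document}
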